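\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The Hahn-Banach theorem suffices to characterize
linear relations of types (D), (NI), and (FP) by their adjoints}
\author{Claude}
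\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Borwein, Wang and Yao proved that a maximally monotone linear
relation on a Banach space has a monotone adjoint exactly when it is of
any one of the types (D), (NI), and (FP). We give a short proof of the
whole theorem from the Hahn-Banach theorem alone. In the main step,
minimization of a quadratic polynomial in one real variable replaces the
penalty function and the variational principle. No theorem about general
monotone operators is used.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47A06, 47H05; Secondary 46A22, 47N10

\noindent{\bfseries Keywords:}
Adjoint, Hahn-Banach theorem, linear relation, maximally monotone
operator, type (D), type (FP), type (NI).

\section{Introduction}

Let $X$ be a real Banach space, regarded as a subspace of its bidual
$X^{**}$, and let $\scal{\cdot}{\cdot}$ denote the pairing of $X^{**}$
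with $X^*$. An operator $A\colon X\To X^*$ is described by its graph
$\gra A\subseteq X\times X^*$, whose projection to $X^*$ is the range
$\ran A$. A point $(x,x^*)\in X\times X^*$ is \emph{monotonically
related} to a set $S\subseteq X\times X^*$ when
$\scal{x-a}{x^*-a^*}\geq0$ for all $(a,a^*)\in S$. The operator $A$ is
\emph{monotone} when each point of $\gra A$ is monotonically related to
$\gra A$, and \emph{maximally monotone} when, in addition, no other point
is. The following classes are due to Gossez \cite{Gossez}, to Simons
\cite{SiNI}, and to Fitzpatrick and Phelps \cite{FP}, respectively.

\begin{definition}\label{d:types}
A maximally monotone operator $A\colon X\To X^*$ is said to be
\begin{enumerate}
\item \emph{of type (D)} if each $(x^{**},x^*)\in X^{**}\times X^*$
satisfying
\[
\inf_{(a,a^*)\in\gra A}\scal{x^{**}-a}{x^*-a^*}\geq0
\]
is the weak*$\times$strong limit of a bounded net in $\gra A$;
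\item \emph{of type (NI)} if this infimum is at most $0$ for each
$(x^{**},x^*)\in X^{**}\times X^*$;
\item \emph{of type (FP)} if, whenever $U\subseteq X^*$ is open, convex,
and meets $\ran A$, each point of $X\times U$ that is monotonically
related to $\gra A\cap(X\times U)$ lies in $\gra A$.
\end{enumerate}
\end{definition}

When $\gra A$ is a linear subspace, $A$ is called a \emph{linear
relation}, and its \emph{adjoint} $A^*\colon X^{**}\To X^*$ is given by
\begin{equation}\label{e:adj}
(x^{**},x^*)\in\gra A^*\quad\Leftrightarrow\quad
\scal{a}{x^*}=\scal{x^{**}}{a^*},\quad\forall(a,a^*)\in\gra A.
\end{equation}
By linearity, monotonicity of $A^*$ means that
$\scal{x^{**}}{x^*}\geq0$ on $\gra A^*$.

Bauschke, Borwein, Wang and Yao \cite[Theorem~3.1]{BBWY1} showed that, for
a maximally monotone linear relation, each of the three types is
equivalent to monotonicity of the adjoint. This answered questions of
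Phelps and Simons \cite[Section~9, item~2]{PheSim} and of Simons
\cite[Problem~47.6]{SiBook}. The continuous case had been settled in
\cite[Theorem~4.1]{BB}, and some of the implications for unbounded
operators in \cite[Theorem~6.7]{PheSim}.

The longest step in \cite{BBWY1} leads from monotonicity of $A^*$ to type
(NI). Simons shortened it in \cite{SiLin} and again in
\cite[Lemma~5.5 and Theorem~5.9]{SiPolar}, which is the work closest to
ours. These three proofs add a penalty term to the duality product and
then apply a sum rule and a form of the Br{\o}ndsted-Rockafellar theorem.
Simons returns to the equivalence of these two conditions in
\cite[Theorem~10.5]{SiFaces}. In all four papers, the passage from type
(NI) to types (D) and (FP) rests on substantial theorems about arbitrary
maximally monotone operators, such as \cite[Theorem~4.4]{MarSva} and
\cite[Theorem~17]{SiFive}. For such operators the three types are now
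known to coincide \cite{BBWY2}.

The proof given here uses none of these results. It needs no penalty term,
conjugate function, subdifferential, or variational principle, and each
implication calls on the Hahn-Banach theorem at most twice.

Our notation is adapted from Simons \cite{SiBook,SiPolar}. We give
$Z=X^{**}\times X^*$, and its subspace $X\times X^*$, the norm
$\|(x^{**},x^*)\|=(\|x^{**}\|^2+\|x^*\|^2)^{1/2}$, and we put
\[
q(x^{**},x^*)=\scal{x^{**}}{x^*},\qquad
\big[(x^{**},x^*),(y^{**},y^*)\big]=\scal{x^{**}}{y^*}+\scal{y^{**}}{x^*}.
\]
The bilinear form $[\cdot,\cdot]$ is symmetric and, for $v,w\in Z$ and
$t\in\RR$,
\begin{equation}\label{e:q}
q(v+tw)=q(v)+t[v,w]+t^2q(w),\quad
|[v,w]|\leq\|v\|\,\|w\|,\quad |q(v)|\leq\|v\|^2.
\end{equation}
For a linear subspace $G$ of $X\times X^*$, we write
$G^\circ=\menge{w\in Z}{[w,g]=0,\ \forall g\in G}$.

Section~\ref{s:aux} states the forms of the Hahn-Banach theorem that we
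need. Section~\ref{s:main} contains the proof, followed by credits for the
individual steps and an application.

\section{Auxiliary results}\label{s:aux}

\begin{fact}[Separation]\label{f:sep}
\emph{(See \cite[Theorem~3.4]{Rudin}.)}
Let $C$ be a nonempty convex subset of a real locally convex space $Y$.
\begin{enumerate}
\item\label{f:sep1} If $V\subseteq Y$ is nonempty, open, convex, and
disjoint from $C$, then some continuous linear functional $\ell$ satisfies
$\ell(y)<\ell(c)$ for all $y\in V$ and $c\in C$.
\item\label{f:sep2} If $z\in Y$ is not in the closure of $C$, then some
continuous linear functional $\ell$ satisfies $\ell(z)>\sup\ell(C)$.
\end{enumerate}
\end{fact}

\begin{lemma}[Extension]\label{l:HB}
Let $G$ be a linear subspace of $X\times X^*$, let $v\in Z$, and set
$c=\sup\menge{[v,h]}{h\in G,\ \|h\|\leq1}$. Then there is $e\in Z$ with
$\|e\|=c$ and $v-e\in G^\circ$.
\end{lemma}

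\begin{proof}
The functional $[v,\cdot]$ has norm $c$ on $G$, so the Hahn-Banach theorem
extends it from $G$ to a functional of norm $c$ on $X\times X^*$. Since
$e\mapsto[e,\cdot]$ is an isometry of $Z$ onto $(X\times X^*)^*$, the
extension equals $[e,\cdot]$ for some $e\in Z$ with $\|e\|=c$.
\end{proof}

\section{Main result}\label{s:main}

\begin{theorem}[Bauschke, Borwein, Wang and Yao]\label{t:main}
For a maximally monotone linear relation $A\colon X\To X^*$, these four
conditions are equivalent:
\begin{enumerate}
\item\label{D} $A$ is of type (D);
\item\label{NI} $A$ is of type (NI);
\item\label{Adj} $A^*$ is monotone;
\item\label{FP} $A$ is of type (FP).
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=\gra A$ and
\[
m(z)=\inf_{g\in G}q(z-g)\in\left[-\infty,+\infty\right[,\qquad z\in Z.
\]
Condition \ref{NI} says that $m\leq0$ on $Z$. By \eqref{e:adj}, condition
\ref{Adj} says that $q\leq0$ on $G^\circ$. Since $A$ is monotone,
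$q\geq0$ on $G$.

\medskip
``\ref{Adj}$\Rightarrow$\ref{NI}'':
Suppose that $m(z)>0$ for some $z\in Z$. Given $\eps>0$, choose $g\in G$
with $q(z-g)\leq m(z)+\eps^2$. The polynomial $t\mapsto q(z-tg)$ is
bounded below, so it attains its minimum at some $t_0\in\RR$, where its
derivative vanishes. Thus $v=z-t_0g$ satisfies
\begin{equation}\label{e:line}
m(z)\leq q(v)\leq m(z)+\eps^2\quad\text{and}\quad[v,g]=0.
\end{equation}
For $h\in G$ with $\|h\|\leq1$, \eqref{e:q} and \eqref{e:line} give
\[
m(z)\leq q(v-\eps h)\leq m(z)+2\eps^2-\eps[v,h],
\]
that is, $[v,h]\leq2\eps$. Lemma~\ref{l:HB} provides $e\in Z$ with
$\|e\|\leq2\eps$ and $v-e\in G^\circ$. Then $[e,g]=[v,g]=0$, and so
$[v,e]=[z,e]$. Hence, by \ref{Adj},
\begin{equation}\label{e:key}
0\geq q(v-e)=q(v)-[z,e]+q(e)\geq m(z)-2\eps\|z\|-4\eps^2,
\end{equation}
which is false for small $\eps$.

\medskip
``\ref{NI}$\Rightarrow$\ref{FP}'':
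Let $U\subseteq X^*$ be open and convex, let
$(a_0,a_0^*)\in G\cap(X\times U)$, and let $(x,x^*)\in X\times U$ be
monotonically related to $G\cap(X\times U)$. The function
$f(a,a^*)=\scal{x-a}{x^*-a^*}$ is convex on $G$, because its second
derivative in a direction $h\in G$ is $2q(h)\geq0$. Also, $f\geq0$ on
$G\cap(X\times U)$. Therefore the convex set
\[
\menge{(a^*,r)\in X^*\times\RR}{(a,a^*)\in G\text{ and }
r\geq f(a,a^*)\text{ for some }a\in X}
\]
misses $U\times\left]-\infty,0\right[$. By
Fact~\ref{f:sep}\ref{f:sep1}, there is
$(y^{**},\lambda)\in X^{**}\times\RR$ with
\[
\scal{y^{**}}{u^*}+\lambda s<\scal{y^{**}}{a^*}+\lambda f(a,a^*),
\quad\forall u^*\in U,\ \forall s<0,\ \forall(a,a^*)\in G.
\]
Taking $(a,a^*)=(a_0,a_0^*)$ and $u^*=a_0^*$ shows that $\lambda>0$, so we
may assume that $\lambda=1$. Let $s\uparrow0$, subtract
$\scal{y^{**}}{x^*}$ from both sides, and take the infimum over $G$. This
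gives
\begin{equation}\label{e:mult}
\scal{y^{**}}{u^*-x^*}\leq
\inf_{(a,a^*)\in G}\scal{x-y^{**}-a}{x^*-a^*}
=m(x-y^{**},x^*),\quad\forall u^*\in U.
\end{equation}
The right side is at most $0$ by \ref{NI}, and $U$ is a neighbourhood of
$x^*$, so $y^{**}=0$. Now \eqref{e:mult} reads $m(x,x^*)\geq0$, and
maximality yields $(x,x^*)\in G$.

\medskip
``\ref{FP}$\Rightarrow$\ref{Adj}'':
Suppose that $(x^{**},x^*)\in\gra A^*$ and $\scal{x^{**}}{x^*}<0$. The
open half-space $U=\menge{u^*\in X^*}{\scal{x^{**}}{u^*}<0}$ contains
$x^*$. By \eqref{e:adj},
\begin{equation}\label{e:half}
\scal{0-a}{x^*-a^*}=\scal{a}{a^*}-\scal{x^{**}}{a^*}
\geq-\scal{x^{**}}{a^*},\quad\forall(a,a^*)\in G.
\end{equation}
If $U$ meets $\ran A$, then \eqref{e:half} and \ref{FP} give
$(0,x^*)\in G$. If not, then $x^{**}$ vanishes on the subspace $\ran A$,
and \eqref{e:half} and maximality give $(0,x^*)\in G$. In either case,
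\eqref{e:adj} with $(a,a^*)=(0,x^*)$ yields $\scal{x^{**}}{x^*}=0$, a
contradiction.

\medskip
``\ref{NI}$\Rightarrow$\ref{D}'':
Let $z\in Z$ satisfy $m(z)\geq0$. For $w\in G^\circ$ and $t\in\RR$,
\eqref{e:q} gives
\begin{equation}\label{e:shift}
0\geq m(z+tw)=m(z)+t[z,w]+t^2q(w)\geq t[z,w]+t^2q(w).
\end{equation}
Taking $t$ small and of either sign, we see that
\begin{equation}\label{e:perp}
[z,w]=0,\quad\forall w\in G^\circ.
\end{equation}
It suffices to show that $z$ is in the weak*$\times$strong closure of the
bounded convex set $C=\menge{g\in G}{\|g\|\leq\|z\|}$. The
weak*$\times$strong continuous linear functionals on $Z$ are the maps
$[v,\cdot]$ with $v\in Z$. Given such a $v$, take $e$ from
Lemma~\ref{l:HB}. Then \eqref{e:perp} shows that
\[
[v,z]=[e,z]\leq\|e\|\,\|z\|=\sup_{g\in C}\,[v,g].
\]
By Fact~\ref{f:sep}\ref{f:sep2}, $z$ is in the closure of $C$.

\medskip
``\ref{D}$\Rightarrow$\ref{NI}'':
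If $m(x^{**},x^*)>0$, then \ref{D} provides a bounded net
$(a_\alpha,a_\alpha^*)$ in $G$ with $\|x^*-a_\alpha^*\|\to0$. This is
impossible, since
$m(x^{**},x^*)\leq\|x^{**}-a_\alpha\|\,\|x^*-a_\alpha^*\|\to0$.
\end{proof}

\begin{remark}
The steps above relate to earlier work as follows.
\begin{enumerate}
\item The plan of \ref{Adj}$\Rightarrow$\ref{NI} is to find an almost
critical point of $q$ on a translate of $G$ and to test \ref{Adj} at a
nearby point of $G^\circ$. It comes from \cite{BBWY1,SiLin,SiPolar}, where
a penalty term keeps the size of the almost critical point under control.
Our change is to give up that control. The orthogonality in
\eqref{e:line}, familiar from exact line search, turns $[v,e]$ into
$[z,e]$, so that $\|v\|$ does not appear in \eqref{e:key}.
\item The proof of \ref{NI}$\Rightarrow$\ref{FP} is the classical
construction of a Lagrange multiplier under Slater's condition, after
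which type (NI) forces the multiplier to vanish. For the convexity of $f$,
see \cite[Lemma~19.7]{SiBook}.
\item The test point $(0,x^*)$ in \ref{FP}$\Rightarrow$\ref{Adj} is taken
from \cite{BBWY1}, which follows \cite[Theorem~4.1]{BB}. A single
half-space replaces the shrinking neighbourhoods of a segment and the
Fenchel duality computation used in \cite{BBWY1}.
\item For $z=0$, \eqref{e:shift} is the argument for
\ref{NI}$\Rightarrow$\ref{Adj} in \cite{BBWY1}, which goes back to
\cite[Theorem~2]{BrBr}. What follows \eqref{e:perp} is the usual proof of
Goldstine's theorem, run in the weak*$\times$strong topology. The
implication \ref{D}$\Rightarrow$\ref{NI} is Simons'
\cite[Lemma~15]{SiNI}.
\item We have not made a line-by-line comparison with the proofs in
\cite{PheSim} or \cite[Section~10]{SiFaces}, and we claim no priority for
any individual step that may already occur there.
\end{enumerate}
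\end{remark}

The proof never uses completeness of $X$. Moreover, neither
\ref{Adj}$\Rightarrow$\ref{NI} nor the derivation of \eqref{e:perp} uses
maximality. We therefore also recover the Br\'ezis-Browder theorem for
general Banach spaces, first proved in \cite{BBWY3}.

\begin{corollary}[Bauschke, Borwein, Wang and Yao]
If a monotone linear relation $A\colon X\To X^*$ has closed graph and
monotone adjoint, then it is maximally monotone and of types (D), (NI),
and (FP).
\end{corollary}

\begin{proof}
Let $z\in X\times X^*$ be monotonically related to $G=\gra A$, so that
$m(z)\geq0$. As just noted, $m\leq0$ on $Z$ and \eqref{e:perp} holds. Thus
every continuous linear functional on $X\times X^*$ that vanishes on the
closed subspace $G$ vanishes at $z$, and so $z\in G$. Hence $A$ is
maximally monotone, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
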